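\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\ind}{\mathbf{1}}

\title{Continuously varying exponents of the brittle to quasi-brittle transition in fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a global load sharing bundle whose fibers have a random Young modulus and an independent random cross-section. For cross-sections of finite variance we prove the exponents $\beta=1$, $\gamma=2$, $\nu=3$ of the brittle to quasi-brittle transition, together with the finite size scaling forms that Karpas and Kun inferred from simulations. We show that these values are the end point of a line of universality classes. A power law tail of index $1<\alpha<2$ leaves the constitutive curve and the phase diagram unchanged, but gives $\gamma=\alpha/(\alpha-1)$ and $\nu=(2\alpha-1)/(\alpha-1)$, while the burst exponents $5/2$ and $3/2$ become $3-1/\alpha$ and $1+1/\alpha$. The hyper-scaling relation $\beta+\gamma=\nu$ holds along the whole line. For $\alpha<1$ the brittle phase disappears and the burst exponent is $1+\alpha$.
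\end{abstract}

\section{Introduction}

Whether a loaded solid gives warning before it breaks depends on its disorder. A nearly homogeneous sample fails abruptly, while a sufficiently heterogeneous one first accumulates damage in bursts. For statistical physics the natural questions are how one regime turns into the other, and which features of the disorder fix the exponents of this transition.

The fiber bundle model (FBM) with global load sharing is the standard setting for these questions \cite{daniels,review}. Its burst sizes follow a power law of exponent $\tau=5/2$ \cite{hh}, which crosses over to $\tau_c=3/2$ at the border of brittleness \cite{phh}. Karpas and Kun \cite{kk} considered fibers of constant strength and power law distributed Young modulus, and treated this border as a continuous phase transition. They calculated the order parameter exponent $\beta=1$, obtained $\gamma=2$ and $\nu=3$ by collapsing simulation data, and observed that $\beta+\gamma=\nu$. The transition was later studied for strength disorder \cite{royray}. Very broad threshold distributions again gave the burst exponents $5/2$ and $3/2$ \cite{rkm,kadar}, and independent disorder in stiffness and strength gave $5/2$ \cite{kk16}. The exponent $9/4$ was obtained by tuning the constitutive curve to an inflection point \cite{hidalgo}.

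In these models the force released by one breaking fiber does not fluctuate strongly at a given strain. In this Letter we remove that restriction by giving the fibers of Ref.~\cite{kk} a random cross-section $w$, whose distribution may have a tail of index $\alpha$. We prove that the exponents are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|ccccc}
 & $\beta$ & $\gamma$ & $\nu$ & $\tau$ & $\tau_c$\\ \hline
finite variance & $1$ & $2$ & $3$ & $5/2$ & $3/2$\\
$1<\alpha<2$ & $1$ & $\frac{\alpha}{\alpha-1}$ & $\frac{2\alpha-1}{\alpha-1}$ & $3-\frac1\alpha$ & $1+\frac1\alpha$\\
$0<\alpha<1$ & \multicolumn{3}{c}{no brittle phase} & $1+\alpha$ & --
\end{tabular}
\end{center}
The first row contains the model of Ref.~\cite{kk}, which is the case $w=1$. The other two rows are the main outcome. In particular, bundles with the same constitutive curve and the same phase diagram can belong to different universality classes.

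Several ingredients come from earlier work. The random walk picture of bursts is that of Refs.~\cite{hh,sornette}. Brownian motion with parabolic drift was used for the peak load of a bundle in Ref.~\cite{ds}, and its excursions were used for critical cluster sizes by Aldous \cite{aldous}. The exponent $1+1/\alpha$ is familiar from critical branching with heavy tails \cite{goh}. The closest mathematical result is due to Bet, van der Hofstad and van Leeuwaarden \cite{bet}, who found a stable process with parabolic drift, on the time scale $N^{\alpha/(2\alpha-1)}$, in a queue with $N$ customers. Their parabola has the opposite sign relative to the jumps, so that activity dies out, and they study the first busy period. Here activity runs away, and all the bursts preceding the collapse have to be controlled.

\section{FBM with random Young modulus and cross-section}

The bundle consists of $N$ linearly elastic fibers between rigid bars. Fiber $i$ has a rank $U_i$, uniform on $[0,1]$, which fixes its Young modulus $E(U_i)$, its breaking strain $\varepsilon(U_i)$ and its breaking stress $s(U_i)$, where $s=E\varepsilon$. The functions $E$ and $\varepsilon$ are positive and smooth in $u\in[0,1]$ and in a control parameter $a$, and $\varepsilon'(u)>0$. The cross-sections $w_i>0$ are identically distributed, and all the variables $U_i,w_i$ are independent. The stiffness $w_iE(U_i)$ and the breaking force $w_is(U_i)$ are thus both random and, unlike in Ref.~\cite{kk16}, correlated.

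Averages over samples are written $\av{\cdot}$, and $\av{X;\Omega}$ means $\av{X\ind_\Omega}$. In Secs.~2 and 3 we take $\av{w}=1$ and assume one of the following:
\begin{equation}
\begin{array}{lll}
1<\alpha<2: & \Prob(w>z)\sim c\,z^{-\alpha}, & A=c\,\Gamma(2-\alpha)/(\alpha-1);\\[2pt]
\alpha=2: & \av{w^2}<\infty, & A=\av{w^2}/2.
\end{array}
\label{eq:tail}
\end{equation}
Here $\sim$ means that the ratio tends to one. In both cases the Laplace transform has the standard expansion
\begin{equation}
\phi(\theta)=\av{e^{-\theta w}}=1-\theta+A\theta^\alpha+o(\theta^\alpha),\qquad\theta\downarrow0,
\label{eq:phi}
\end{equation}
which may be differentiated once because $\phi$ is convex. We use the abbreviations
\begin{equation}
\gamma=\frac{\alpha}{\alpha-1},\qquad \nu=\frac{2\alpha-1}{\alpha-1},
\label{eq:exponents}
\end{equation}
and show below that these are the critical exponents. The symbols $C$ and $c_0$ denote positive constants independent of $N$, which may change from line to line.

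\subsection{Constitutive equation}

At the strain $\varepsilon(u)$ the bundle carries the force
\begin{equation}
F(u)=\varepsilon(u)K_N(u),\qquad K_N(u)=\sum_iw_iE(U_i)\ind\{U_i\ge u\}.
\end{equation}
It rises between failures and drops at each of them. Let $U_{(1)}<\dots<U_{(N)}$ be the ordered ranks and $F_j=F(U_{(j)})$. Under a slowly increasing force, an avalanche starts at every record of the sequence $F_j$ and lasts until the next record. The last avalanche is catastrophic, and we call the others precursors. In terms of their sizes $\Delta_i$, the damage, the order parameter and the mean avalanche size of a sample are
\begin{equation}
N_b=\sum_i\Delta_i,\qquad p_b=\frac{N_b}{N},\qquad
\chi=\frac{\sum_i\Delta_i^2}{\sum_i\Delta_i},
\end{equation}
with $\chi=0$ if there is no precursor. The ratio $\chi$ is the quantity called $\av{\Delta}$ in Ref.~\cite{kk}. We form it in each sample before averaging. Note that $\chi\le N_b$.

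The constitutive curve is $\sigma(u)=\av{F(u)}/N=\varepsilon(u)K(u)$, where $K(u)=\int_u^1E(v)\,dv$. It does not depend on the law of $w$. Its slope is
\begin{equation}
\sigma'(u)=s(u)\left[\frac1{m(u)}-1\right],\qquad
m(u)=\frac{s(u)}{\varepsilon'(u)K(u)},
\label{eq:m}
\end{equation}
where $m$ will turn out to be the mean number of fibers broken directly by one failure. We assume that $\sigma''<0$ on $[0,1]$, that $m'>0$ on $[0,1)$, and that $m_0=m(0)$ is a decreasing function of $a$ which equals one at $a=a_c$, with
\begin{equation}
b=-\left.\frac{dm_0}{da}\right|_{a_c}>0,\qquad \kappa=m'(0)\big|_{a_c}>0 .
\label{eq:bk}
\end{equation}

The model of Ref.~\cite{kk} satisfies these assumptions. There $s=\sigma_{th}$ is constant and the modulus has density $p(E)\propto E^{-a}$ on $[E_{min},E_{max}]$, so that $E'(u)=-1/p(E)$. Equation~(\ref{eq:m}) gives
\begin{equation}
\frac1{m(u)}=\int_{E_{min}/E(u)}^1y^{1-a}\,dy .
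\label{eq:mkk}
\end{equation}
The right-hand side has a strictly negative derivative in $u$ and, at $u=0$, a strictly positive derivative in $a$. With $r=E_{min}/E_{max}$, the condition $m_0=1$ is the phase boundary $r=(a-1)^{1/(2-a)}$ of Ref.~\cite{kk}. For $r=1/2$ one finds $a_c=3$, $b=2\ln2-1$ and $\kappa=3$. The classical FBM with uniform thresholds, $E=1$ and $\varepsilon=1+au$, is covered as well.

\subsection{Fluctuations of the load}

We need one global estimate and one local description of $F$. Fix $p\in(1,\alpha)$ if $\alpha<2$, and $p=2$ if $\alpha=2$, and write $\|X\|_p=\av{|X|^p}^{1/p}$. For an interval $I$ of length $\ell$ and a bounded function $g$,
\begin{equation}
\Big\|\sup_{J}\Big|\sum_iw_ig(U_i)\ind\{U_i\in J\}-N\!\int_Jg\,\Big|\Big\|_p
\le C\sup_I|g|\;(N\ell)^{1/\alpha},
\label{eq:max}
\end{equation}
where $J$ runs over the subintervals of $I$.

To prove this, use the symmetrization inequality to replace the centering by independent random signs, at the cost of a factor two. Given the $U_i$ and $w_i$, a signed sum over $J$ is a difference of two values of a martingale indexed by rank. The inequalities of Doob and Jensen therefore bound the $p$th power of the left-hand side by $C\sup|g|^p\av{Q^{p/2}}$, where $Q=\sum_iw_i^2\ind\{U_i\in I\}$. This settles the case $\alpha=2$. For $\alpha<2$ we split the cross-sections at $z=(N\ell)^{1/\alpha}$ and obtain
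\[
\av{Q^{p/2}}\le\big(N\ell\av{w^2;w\le z}\big)^{p/2}+N\ell\av{w^p;w>z}\le Cz^p,
\]
since the two truncated moments are at most $Cz^{2-\alpha}$ and $Cz^{p-\alpha}$. This proves Eq.~(\ref{eq:max}). The same argument gives $\|W_k-k\|_p\le Ck^{1/\alpha}$ for a sum $W_k$ of $k$ cross-sections.

With $M=K_N-NK$ we have
\begin{equation}
F(v)-F(u)=N[\sigma(v)-\sigma(u)]+\varepsilon(v)[M(v)-M(u)]+[\varepsilon(v)-\varepsilon(u)]M(u).
\label{eq:split}
\end{equation}
By Eq.~(\ref{eq:max}), the suprema of the last two terms over $u,v\in I$ have norms at most $C(N\ell)^{1/\alpha}$ and $C\ell N^{1/\alpha}\le C(N\ell)^{1/\alpha}$. Hence, if $u\in I$ and $\sigma\le\sigma(u)-d$ on a subinterval $I'\subset I$, with $d>0$, Markov's inequality gives the global estimate
\begin{equation}
\Prob\Big(\sup_{I'}F\ge F(u)\Big)\le C\left[\frac{(N\ell)^{1/\alpha}}{Nd}\right]^p .
\label{eq:peel}
\end{equation}
The constant is uniform for $a$ in compact sets.

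For the local description, let $w_{(j)}$ be the cross-section of the $j$th fiber to break. Then
\begin{equation}
F_{j+1}-F_j=\big[\varepsilon(U_{(j+1)})-\varepsilon(U_{(j)})\big]K_N(U_{(j+1)})-s(U_{(j)})\,w_{(j)} .
\label{eq:step}
\end{equation}
Tag a fiber at a fixed rank $u\in(0,1)$ and call its index $j$. As $N\to\infty$, the neighboring rank gaps multiplied by $N$ become independent unit exponentials, and $K_N/N\to K$ uniformly. For any finite set of $k\geq1$ we therefore have, in law,
\begin{equation}
\frac{F_{j+k}-F_j}{s(u)}\;\to\;H_k=\frac{V_k}{m}-W_k,\qquad m=m(u),
\label{eq:walk}
\end{equation}
where $V_k$ is a sum of $k$ unit exponentials, independent of $W_k$. The differences $(F_j-F_{j-k})/s(u)$ converge to an independent copy of this random walk. Equation~(\ref{eq:walk}) also holds for $j=1$, with $u=0$.

The first passage time $T=\min\{k\ge1:H_k>0\}$ is the number of customers in a busy period of a queue with Poisson arrivals of rate $m$ and service times $w$. We use three classical facts about this queue \cite{takacs}:
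\begin{gather}
P_m(\Delta):=\Prob(T=\Delta)=\frac1{\Delta!}\av{e^{-mW_\Delta}(mW_\Delta)^{\Delta-1}},\label{eq:busy}\\
G(t)=e^{-t}\phi\big(m[1-G(t)]\big)\quad\text{for}\quad G(t)=\av{e^{-tT};T<\infty},\label{eq:G}\\
\Prob(H_k>0\text{ for all }k\ge1)=1-m\quad\text{if }m<1.\label{eq:ballot}
\end{gather}

\section{Universality classes of the brittle to quasi-brittle transition}

By Eq.~(\ref{eq:max}), $F/N\to\sigma$ uniformly in probability. Hence $p_b$ converges to the position $u_c$ of the unique maximum of $\sigma$. In the brittle phase $a<a_c$ we have $u_c=0$. In the quasi-brittle phase $a>a_c$ the maximum is fixed by $m(u_c)=1$, so that
\begin{equation}
u_c\sim\frac b\kappa\,(a-a_c),\qquad a\downarrow a_c .
\end{equation}
Thus the phase boundary and the exponent $\beta=1$ are the same for all $\alpha>1$.

We obtain $\gamma$ from the brittle side, where $\delta=m_0-1>0$ and $\sigma(u)\le\sigma(0)-c_0u$. Apply Eq.~(\ref{eq:peel}) with $u=0$, $I=[0,\ell]$ and $I'=[\ell/2,\ell]$, and sum over $\ell=2^kL/N$, $k\ge1$. Here and below, intervals are cut off at the ends of $[0,1]$. The result is
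\begin{equation}
\Prob\Big(\sup_{u\ge L/N}F(u)\ge F(0)\Big)\le CL^{-p/\gamma}.
\label{eq:linear}
\end{equation}
With probability close to one, uniformly in $N$, all records thus occur among a bounded number of fibers. By Eq.~(\ref{eq:walk}) the list of precursors converges in law to a sequence of independent copies of $T$, with $m=m_0$, stopped before the first infinite one. We write $\av{\cdot}_\infty$ for averages over this limit law, which describes the infinite bundle.

In the variable $z=1-G(t)$, Eq.~(\ref{eq:G}) reads
\[
t=\psi(z):=\ln\phi(m_0z)-\ln(1-z).
\]
The function $\psi$ is convex, with $\psi(0)=0$ and $\psi'(0)=-\delta$. Its positive zero $z_0=\Prob(T=\infty)$ is the probability that the first failure destroys the bundle. Summing over the number of precursors gives
\[
\av{N_b}_\infty=-\frac{G'(0)}{z_0},\qquad
\Big\langle e^{-tN_b}\sum_i\Delta_i^2\Big\rangle_\infty=\frac{z_0\,G''(t)}{[1-G(t)]^2}.
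\]
The integral of the second expression over $t>0$ is $\av{\chi}_\infty$. Integrating by parts and using $G'=-1/\psi'$, we find the exact formulas
\begin{equation}
\av{N_b}_\infty=\frac1{z_0\psi'(z_0)},\qquad
\av{\chi}_\infty=\av{N_b}_\infty\left[1-2\int_1^{1/z_0}\frac{\psi'(z_0)}{\psi'(z_0v)}\,\frac{dv}{v^3}\right].
\label{eq:exact}
\end{equation}
By Eq.~(\ref{eq:phi}), $\psi'(z)=-\delta+\alpha Az^{\alpha-1}[1+o(1)]$ as $z,\delta\to0$. Consequently $z_0\sim(\delta/A)^{1/(\alpha-1)}$ and $\psi'(z_0v)/\delta\to\alpha v^{\alpha-1}-1$. Since $\psi'$ increases, the integrand in Eq.~(\ref{eq:exact}) is dominated by $v^{-3}$. It follows that, as $a\uparrow a_c$,
\begin{equation}
\av{N_b}_\infty\sim\frac{A^{1/(\alpha-1)}}{\alpha-1}\,\big[b(a_c-a)\big]^{-\gamma},\qquad
\av{\chi}_\infty\sim R_\alpha\av{N_b}_\infty ,
\label{eq:gamma}
\end{equation}
with the universal amplitude ratio
\[
R_\alpha=1-2(\alpha-1)\int_1^\infty\frac{dv}{v^3(\alpha v^{\alpha-1}-1)} .
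\]
This ratio is positive because $\alpha v^{\alpha-1}-1>\alpha-1$ for $v>1$. The susceptibility exponent is therefore $\gamma=\alpha/(\alpha-1)$. For the model of Ref.~\cite{kk} we get $\gamma=2$ and $R_2=6-8\ln2$.

\subsection{Microscopic dynamics -- size distribution of avalanches}

Now let $a>a_c$, and let $D_N(\Delta)$ be the mean number of precursors of size $\Delta$. Then $D_N(\Delta)/N$ is the integral over $u$ of the probability that a fiber tagged at rank $u$ starts such a precursor.

For $u>u_c$ this probability tends to zero, because $F(u)<F(u_c)$ with probability tending to one. For $u<u_c$, concavity gives $\sigma(v)\le\sigma(u)-\sigma'(u)(u-v)$ for $v<u$, with $\sigma'(u)>0$. The argument leading to Eq.~(\ref{eq:linear}), applied to the untagged fibers, shows that ranks $v\le u-L/N$ prevent a record at $u$ with probability at most $CL^{-p/\gamma}$, where $C$ depends on $u$. The force on the tagged fiber increases up to $v=u$, so it can only favor the record. The event is thus decided locally, and by Eqs.~(\ref{eq:walk}), (\ref{eq:busy}) and (\ref{eq:ballot}) its probability tends to $(1-m)P_m(\Delta)$. Bounded convergence yields
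\begin{equation}
D(\Delta):=\lim_{N\to\infty}\frac{D_N(\Delta)}N=\int_0^{u_c}[1-m(u)]\,P_{m(u)}(\Delta)\,du .
\label{eq:D}
\end{equation}
For $w=1$ this is the formula of Hemmer and Hansen \cite{hh}.

The usual Gaussian evaluation of this integral is not available for heavy tails, but the integral can be removed exactly. Given $W_\Delta$, the random variable $\mu=V_\Delta/W_\Delta$ has, at the value $m$, the density
\[
W_\Delta\,\frac{e^{-mW_\Delta}(mW_\Delta)^{\Delta-1}}{(\Delta-1)!}.
\]
Up to the factor $\Delta W_\Delta$, this is the expression averaged in Eq.~(\ref{eq:busy}). Changing the integration variable from $u$ to $m$, with $\rho(m)=du/dm$, we get
\[
D(\Delta)=\av{\frac{\rho(\mu)(1-\mu)}{\Delta W_\Delta};\;m_0<\mu<1}.
\]
In terms of $Z_\Delta=(W_\Delta-V_\Delta)/\Delta^{1/\alpha}$ this identity becomes
\begin{equation}
\Delta^{3-1/\alpha}D(\Delta)=
\av{\rho(\mu)\Big(\frac{\Delta}{W_\Delta}\Big)^2Z_\Delta;\;
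0<Z_\Delta<(1-m_0)\Delta^{1/\gamma}\,\frac{W_\Delta}{\Delta}} .
\label{eq:identity}
\end{equation}

As $\Delta\to\infty$, both $\mu$ and $W_\Delta/\Delta$ tend to one. By Eq.~(\ref{eq:phi}), $Z_\Delta$ converges in law to the centered stable variable $Z$ with $\av{e^{-\theta Z}}=e^{A\theta^\alpha}$. On the event in Eq.~(\ref{eq:identity}), $\rho$ is bounded and $\Delta/W_\Delta\le\Delta/V_\Delta$. Each moment of $\Delta/V_\Delta$ stays bounded for large $\Delta$, and so does $\|Z_\Delta\|_p$. By H\"older's inequality the averaged quantity is uniformly integrable, and we may pass to the limit.

Two constants are needed. They follow from the characteristic function $f(k)=\exp[A(-ik)^\alpha]$ of $Z$:
\[
\av{Z;Z>0}=\frac1\pi\int_0^\infty\frac{1-\mathrm{Re}f}{k^2}\,dk=\frac{A^{1/\alpha}}{\Gamma(1/\alpha)},\qquad
g_0=\frac1\pi\int_0^\infty\mathrm{Re}f\,dk=\frac{A^{-1/\alpha}}{\alpha\Gamma(1-1/\alpha)},
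\]
where $g_0$ is the density of $Z$ at zero. At any fixed $a>a_c$ the upper limit in Eq.~(\ref{eq:identity}) diverges, and we conclude that
\begin{equation}
D(\Delta)\sim\frac{A^{1/\alpha}}{\Gamma(1/\alpha)\,m'(u_c)}\;\Delta^{-\tau},\qquad \tau=3-\frac1\alpha .
\label{eq:tau}
\end{equation}
For $w=1$ this is the classical $5/2$ law with its known amplitude $1/[\sqrt{2\pi}\,m'(u_c)]$.

If instead $a\downarrow a_c$ and $\Delta\to\infty$ with $b(a-a_c)\Delta^{1/\gamma}\to y\in(0,\infty)$, then $\rho\to1/\kappa$ uniformly on $[m_0,1]$. Equation~(\ref{eq:identity}) now gives the whole crossover function,
\begin{equation}
\Delta^{3-1/\alpha}D(\Delta)\to\frac1\kappa\av{Z;\,0<Z<y}.
\label{eq:cross}
\end{equation}
The crossover size is thus of order $(a-a_c)^{-\gamma}$. For small $y$ the limit behaves as $g_0y^2/(2\kappa)$, which lowers the exponent by $2/\gamma$.

The lower exponent can also be read off at the boundary itself. By Eq.~(\ref{eq:D}), the normalized distribution $D(\Delta)/\sum_kD(k)$ tends to $P_1(\Delta)$ as $a\downarrow a_c$. By Eq.~(\ref{eq:busy}), $\Delta P_1(\Delta)$ is the probability that $\Delta$ independent Poisson variables with random means $w_i$ add up to $\Delta-1$. Their centered sum, divided by $\Delta^{1/\alpha}$, also converges to $Z$. Gnedenko's local limit theorem for lattice variables \cite{gk} then gives
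\begin{equation}
P_1(\Delta)\sim g_0\,\Delta^{-\tau_c},\qquad\tau_c=1+\frac1\alpha .
\end{equation}

Since $\tau<3$, the sum $\sum_\Delta\Delta^2D(\Delta)$ is infinite. As $\chi\ge\sum_i\Delta_i^2/N$, Fatou's lemma shows that $\av{\chi}\to\infty$ with $N$ throughout the quasi-brittle phase. This is why Eq.~(\ref{eq:gamma}) has to be taken on the brittle side, even for $w=1$.

\subsection{Finite size scaling}

We now let the distance from the phase boundary shrink with the system size. Fix a real $x$ and put
\[
a=a_c+xh,\qquad h=N^{-1/\nu},\qquad n=Nh=N^{\gamma/\nu}.
\]
These scales satisfy $Nh^2=n^{1/\alpha}$. Let $Z(t)$ be the stable L\'evy process with $\av{e^{-\theta Z(t)}}=e^{tA\theta^\alpha}$, which is a Brownian motion for $\alpha=2$. Define
\begin{equation}
Y(t)=bxt-\frac\kappa2t^2-Z(t),\qquad \bar Y(t)=\sup_{0\le t'\le t}Y(t').
\label{eq:Y}
\end{equation}
Since $Z(t)/t\to0$, the running maximum $\bar Y$ reaches its final value at a finite time $t_x$. Let $\ell_1,\ell_2,\dots$ be the lengths of the maximal intervals in $[0,t_x]$ on which $\bar Y$ is constant. We show in four steps that
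\begin{equation}
\Big(\frac{N_b}n,\;\frac\chi n\Big)\;\to\;\Big(t_x,\;\frac1{t_x}\sum_i\ell_i^2\Big)
\label{eq:limit}
\end{equation}
in law, and that the averages converge as well.

First, the load curve converges. Set $u=0$ and $v=th$ in Eq.~(\ref{eq:split}), with $0\le t\le L$, and divide by $s(0)n^{1/\alpha}$. By Eqs.~(\ref{eq:m}) and (\ref{eq:bk}), the first term tends uniformly to $bxt-\kappa t^2/2$. The third is of order $h(N/n)^{1/\alpha}=h^{1/\gamma}$ and vanishes. In the second term, Eq.~(\ref{eq:max}) allows us to replace $E$ and $\varepsilon$ by their values at zero, with an error of order $h$. What remains is
\[
-n^{-1/\alpha}\Big[\sum_iw_i\ind\{U_i<th\}-nt\Big].
\]
The number of ranks in $[0,Lh]$ is binomial, and its law is within total variation distance $Lh\to0$ of a Poisson law. The bracket may therefore be replaced by a centered compound Poisson process. After rescaling, its Laplace exponent is
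\[
n\big[\phi(\theta n^{-1/\alpha})-1+\theta n^{-1/\alpha}\big]\to A\theta^\alpha .
\]
For L\'evy processes, convergence at one time implies convergence of the paths in the Skorokhod topology \cite{kallenberg}. Hence the right-continuous version of $[F(th)-F(0)]/[s(0)n^{1/\alpha}]$ converges to $Y(t)$ on every bounded interval.

Second, the maximum does not escape from this window. For $u\ge Lh$ and $L$ large, $\sigma''<0$ gives $\sigma(u)\le\sigma(0)-c_0u^2$. Summing Eq.~(\ref{eq:peel}) over $\ell=2^kLh$, we find
\[
\Prob\Big(\sup_{u\ge Lh}F(u)\ge F(0)\Big)\le CL^{-q},\qquad q=p\,(2-1/\alpha)>1 .
\]
Together with the Chernoff bound for the number of ranks below $Lh$, this gives
\begin{equation}
\Prob(N_b>2Ln)\le CL^{-q}+e^{-Ln/3}.
\label{eq:ui}
\end{equation}
Thus $N_b/n$ is uniformly integrable, and so is $\chi/n\le N_b/n$.

Third, the limit has no ties. Both $Z(t)>t^{1/\alpha}$ and $Z(t)<-t^{1/\alpha}$ have positive probabilities independent of $t$. By Blumenthal's zero-one law, both occur almost surely at arbitrarily small times, where the drift is negligible compared with $t^{1/\alpha}$. The same holds for the increments of $Z$ forward or backward from any fixed time. So, for fixed $t>0$, the process $Y$ almost surely exceeds $Y(t)$ arbitrarily close to $t$ on both sides, and for $t=0$ it does so on the right. In particular $t_x>0$. Also $\sum_i\ell_i^2>0$, because $Y(t)<\bar Y(t)$ at every rational $t\in(0,t_x)$.

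Now fix $0<t<t'\le\infty$. By the property just shown and the right continuity of $Y$, almost surely $\sup_{[t,t']}Y=\sup_{[t'',t']}Y$ for some rational $t''\in(t,t')$. For each such $t''$,
\[
\sup_{[t'',t']}Y-\bar Y(t)=\Big[\sup_{[t'',t']}Y-Y(t'')\Big]+\big[Y(t'')-Y(t)\big]-\big[\bar Y(t)-Y(t)\big].
\]
The three brackets are independent and the middle one has a density. Therefore
\begin{equation}
\Prob\Big(\sup_{[t,t']}Y=\sup_{[0,t]}Y\Big)=0 .
\label{eq:noties}
\end{equation}

Fourth, the observables converge. Put $\bar F(t)=\max_{j\le\lceil nt\rceil}F_j$. Two fibers belong to the same avalanche exactly when their running maxima agree, so
\[
\frac{N_b}n=\int_0^\infty\ind\{\bar F(t)<\bar F(\infty)\}\,dt,\qquad
\frac1{n^2}\sum_i\Delta_i^2=\iint\ind\{\bar F(t)=\bar F(t')<\bar F(\infty)\}\,dt\,dt' .
\]
With $\bar Y$ in place of $\bar F$, these integrals equal $t_x$ and $\sum_i\ell_i^2$. By Eq.~(\ref{eq:ui}) we may replace $\infty$ by a large $L$, except on an event of arbitrarily small probability.

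For $t<t'$, the equality $\bar F(t)=\bar F(t')$ says that the supremum of $F$ between the ranks $U_{(\lceil nt\rceil)}$ and $U_{(\lceil nt'\rceil)}$ does not exceed its supremum up to the first of them. Moreover $U_{(\lceil nt\rceil)}/h\to t$ uniformly on $[0,L]$. Use Skorokhod's representation to make this convergence and that of the first step almost sure. Since $Y$ has no fixed jump times, the two rescaled suprema converge, and by Eq.~(\ref{eq:noties}) their limits differ. Hence the indicators converge almost surely for each fixed $(t,t')$. By Fubini's theorem and bounded convergence, so do the integrals. Since $t_x>0$, Eq.~(\ref{eq:limit}) follows, and Eq.~(\ref{eq:ui}) gives the convergence of the averages.

We have thus proved the scaling forms
\begin{equation}
\av{\chi}\sim N^{\gamma/\nu}\,\Phi_1\big((a-a_c)N^{1/\nu}\big),\qquad
\av{p_b}\sim N^{-\beta/\nu}\,\Phi_2\big((a-a_c)N^{1/\nu}\big),
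\label{eq:fss}
\end{equation}
with the finite and positive scaling functions
\[
\Phi_1(x)=\Big\langle\frac1{t_x}\sum_i\ell_i^2\Big\rangle,\qquad\Phi_2(x)=\av{t_x}.
\]
Measure $t$ in the unit $t_0$ defined by $\kappa t_0^2=(At_0)^{1/\alpha}$, and $x$ in the unit $\kappa t_0/b$. By the self-similarity of $Z$, this removes $A$, $b$ and $\kappa$ from Eq.~(\ref{eq:Y}) up to an overall factor. Apart from these two units, the scaling functions depend on $\alpha$ only.

The exponents $\beta$ and $\gamma$ were obtained from the infinite bundle, and $\nu$ from the width of the window. By Eq.~(\ref{eq:exponents}) they obey $\beta+\gamma=\nu$ for every $1<\alpha\le2$. For $w=1$, Eq.~(\ref{eq:fss}) gives the two data collapses of Ref.~\cite{kk}.

\section{Cross-sections of infinite mean}

Finally, let $\Prob(w>z)\sim cz^{-\alpha}$ with $0<\alpha<1$, and let $w$ be bounded away from zero. The parameter $a$ is arbitrary. For all $z>0$ we have $\av{w;w\le z}\le Cz^{1-\alpha}$. The pairs $(U_i,w_i/N^{1/\alpha})$ converge to Poisson points $(v_l,J_l)$ of intensity $dv\,c\alpha J^{-1-\alpha}dJ$, and the bound on the truncated mean makes the small points negligible. Hence
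\[
N^{-1/\alpha}K_N(u)\to S(u)=\sum_lJ_lE(v_l)\ind\{v_l\ge u\}
\]
as a process. The limit has independent, positive $\alpha$-stable increments as $u$ decreases, so the constitutive curve remains random.

For $v\le\eta\le1/4$ we have
\[
F(2\eta)-F(v)\ge c_0\,\eta\,K_N(1/2)-C\,[K_N(0)-K_N(2\eta)].
\]
After division by $N^{1/\alpha}$, the limit of the first term is of order $\eta$, while that of the second is of order $\eta^{1/\alpha}\ll\eta$. With probability close to one, the maximum of $F$ thus lies beyond $\eta$, and
\begin{equation}
\lim_{\eta\to0}\limsup_{N\to\infty}\Prob(p_b<\eta)=0 .
\end{equation}
A finite fraction of the fibers breaks before the collapse for every $a$, so there is no brittle phase.

To count the precursors of size $\Delta\ge2$, tag a fiber at rank $u\in(0,1)$, call its index $j$, and write its cross-section as $w=y\lambda$ with $\lambda=N^{1/\alpha-1}$. The law of $y$, multiplied by $N^{1-\alpha}$, converges away from zero to $c\alpha y^{-1-\alpha}dy$. The cross-sections of the next few fibers are of order one, hence negligible compared with $\lambda$. Equation~(\ref{eq:step}) gives, locally uniformly in $y$,
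\[
\frac{F_{j+k}-F_j}{s(u)\lambda}\to\Lambda V_k-y,\qquad\Lambda=\frac{\varepsilon'(u)S(u)}{s(u)}.
\]
The $V_k$ are independent of $S$, because $S$ is approximated by a fixed number of the thickest fibers, whose removal does not affect the limiting gaps. If the tagged fiber starts an avalanche, $\Delta-1$ is therefore a Poisson variable of mean $y/\Lambda$.

The indicator that it does start one converges jointly to that of
\[
\Omega_u=\{\varepsilon(v)S(v)<\varepsilon(u)S(u)\text{ for all }v<u\}.
\]
To see this, consider first the ranks close to $u$, for which
\[
F(u)-F(v)\ge c_0(u-v)K_N(u)-C[K_N(v)-K_N(u)].
\]
The untagged cross-sections in an interval of length $\ell$ add up to more than $z$ with probability at most $N\ell\av{\min(1,w/z)}\le CN\ell z^{-\alpha}$. For $z=\theta\ell N^{1/\alpha}$ this bound is $C\theta^{-\alpha}\ell^{1-\alpha}$. We sum it over $\ell=2^{-k}\eta$, and choose first $\theta$ and then $\eta$ small. This shows that the ranks in $(u-\eta,u)$ prevent the record with arbitrarily small probability, both for large $N$ and in the limit.

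For the remaining ranks we use the convergence to $S$. The quantity $\sup_{v\le u-\eta}\varepsilon(v)S(v)-\varepsilon(u)S(u)$ has no atom at zero, because it increases strictly with the increment $S(u-\eta)-S(u)$, which has a density and is independent of the other increments. This proves the convergence of the indicator. The dyadic bound also shows that $\sup_{v<u}[S(v)-S(u)]/(u-v)$ is almost surely finite. Since $S(u)$ is independent of this supremum and has unbounded support, $\Prob(\Omega_u)>0$.

It remains to justify the integration over $y$ and $u$. The range $y>L$ contributes at most $CL^{-\alpha}$ to $N^{-\alpha}D_N(\Delta)$. For small $y$, let $W$ be the total cross-section of the untagged fibers. A precursor of size $\Delta\ge2$ requires $F_{j+\Delta}>F_j\ge F(0)$, which implies $K_N(U_{(j+1)})\ge c_0W$. It also requires $F_{j+1}\le F_j$. By Eq.~(\ref{eq:step}), another rank must then lie within $Cw/W$ of $u$.

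The ranks are independent of $W$, and $\av{1/W}\le CN^{-1/\alpha}$, as one sees by bounding $W$ below by its largest term. Given $y$, the event thus has probability at most $CNw\av{1/W}\le Cy$. The range $y<1/L$ therefore contributes at most $CL^{\alpha-1}$. Both bounds hold uniformly in $N$ and $u$, so dominated convergence applies. Integrating the Poisson probability against $c\alpha y^{-1-\alpha}dy$, we arrive at
\begin{equation}
\lim_{N\to\infty}\frac{D_N(\Delta)}{N^\alpha}=B\,\frac{\Gamma(\Delta-1-\alpha)}{\Gamma(\Delta)},\qquad
B=c\alpha\int_0^1\av{\Lambda^{-\alpha};\Omega_u}du\in(0,\infty),
\end{equation}
for all $\Delta\ge2$. The right-hand side behaves as $B\Delta^{-1-\alpha}$, so that $\tau=1+\alpha$.

\section{Summary}

We determined the critical behavior of a global load sharing bundle whose fibers differ both in Young modulus and in cross-section. The constitutive curve fixes the phase boundary and the exponent $\beta=1$, while the other exponents depend on the tail of the force released by a single failure. For finite variance we proved the exponents and the scaling forms found numerically in Ref.~\cite{kk}.

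For a tail index $1<\alpha<2$ we obtained a line of universality classes, with $\gamma=\alpha/(\alpha-1)$, $\nu=\beta+\gamma$, $\tau=3-1/\alpha$ and $\tau_c=1+1/\alpha$. At $\alpha=3/2$, for example, $\gamma=3$, $\nu=4$, $\tau=7/3$ and $\tau_c=5/3$. No tuning of the constitutive curve is needed to reach these values. As $\alpha\downarrow1$, the exponents $\gamma$ and $\nu$ diverge and the two burst exponents merge at $2$. Below $\alpha=1$ the transition is absent, and the burst exponent continues from the same value as $1+\alpha$.

We have not treated the marginal tails $z^{-1}$ and $z^{-2}$, for which logarithmic corrections can be expected. The scaling functions $\Phi_1$ and $\Phi_2$ are given as averages over the process in Eq.~(\ref{eq:Y}); we have not evaluated them in closed form.

\end{document}
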